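\documentclass[prl,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\tL}{\tilde t_L}
\newcommand{\tR}{\tilde t_R}
\newcommand{\bL}{\tilde b_L}
\newcommand{\bR}{\tilde b_R}

\begin{document}

\title{SUSY-Yukawa Sum Rule with Bounded Radiative Corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The supersymmetric (SUSY) Yukawa sum rule predicts $\Upsilon\approx0.28$ for a combination $\Upsilon$ of stop and sbottom masses and mixing angles, and so tests the coupling relation that protects the Higgs mass. Parameter scans have suggested that loops of other superpartners spread this prediction by $\pm0.85$ unless those particles are measured too. We derive analytic bounds on these loops, at one-loop order in the strong and third-generation Yukawa couplings. With squark mixing defined on shell, a gluino, higgsino or Higgs doublet heavier than the squarks contributes a known logarithm plus an explicitly bounded remainder. The bounds allow arbitrary squark flavor mixing and CP phases, and involve no expansion in the Higgs vacuum expectation value or in mass ratios. In a case study with TeV-scale squarks and undiscovered states between 1.4 and 10 times heavier, the squark measurements alone fix the prediction at this order to within $\pm0.1$.
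\end{abstract}

\maketitle

{\em Introduction ---} A discovery of scalar top partners at the Large Hadron Collider (LHC), or at one of its successors, would not by itself show that supersymmetry (SUSY) stabilizes the weak scale. The quadratic divergence of the top loop is removed by an equality between the stop-Higgs quartic coupling and the square of the top Yukawa coupling, and this equality would have to be checked. Blanke, Curtin and Perelstein~\cite{BCP} proposed to do so with the observable
\begin{equation}
\Upsilon=\frac{1}{v^2}\left(m_{t1}^2\cos^2\theta_t+m_{t2}^2\sin^2\theta_t-m_{b1}^2\cos^2\theta_b-m_{b2}^2\sin^2\theta_b\right),
\label{eq:def}
\end{equation}
built from the stop and sbottom masses and mixing angles, with $v=246$~GeV. Their sum rule states that $\Upsilon=(m_t^2-m_b^2+m_W^2\cos2\beta)/v^2$ at tree level, which is about $0.28$ at large $\tan\beta$. (A complementary test, based on trilinear Higgs couplings, is given in~\cite{Csaki}.)

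The main theoretical obstacle to this test has been radiative corrections. A scan with {\tt SuSpect}~\cite{SuSpect} in Ref.~\cite{BCP} found that they can even reverse the sign of $\Upsilon$, leaving only the expectation $|\Upsilon|\lesssim1$. Perelstein and Saelim~\cite{PS} later obtained $\Upsilon=0.18\pm0.85$. This narrowed to $0.37\pm0.39$ and to $0.42\pm0.19$ when projected LHC and linear collider measurements of the other superpartners were added. Those particles, however, may well be out of reach of the machine that measures the squarks. The first goal of this paper is to bound their effect on $\Upsilon$ analytically, for all squark spectra at once. The second goal is to use the bounds to obtain a prediction that needs no measurement of the heavy states.

{\em Sum Rule at One Loop ---} We work in the minimal SUSY model with $\tan\beta\geq1$. The soft squark masses and trilinear terms may violate flavor and CP arbitrarily. In loops we keep $\alpha_s$, $y_t$ and $y_b$, and drop the electroweak gauge couplings except for the $D$-terms in the squark masses. We neglect CKM mixing, the light-generation Yukawa couplings and explicit factors of $m_b$. Both $y_b$ and sbottom mixing remain arbitrary, since they can be large at large $\tan\beta$.

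Let $\M$ be the tree-level mass-squared matrix of all the up- and down-type squarks that soft terms connect to the third generation. Without flavor violation there are four of them. Denote its eigenvalues by $m_i^2$ and its eigenprojectors by $P_i$. Its left-left blocks obey
\begin{equation}
K_u-K_d=m_t^2\,|3\rangle\langle3|+D\,,\qquad D\equiv m_W^2\cos2\beta\leq0\,,
\label{eq:tree}
\end{equation}
where $|3\rangle$ is the third-generation direction in flavor space. We call the left-right blocks $\Xi_u$ and $\Xi_d$, and let $\xi$ be the larger of their Frobenius norms. Without flavor violation $\xi=\max(m_t|X_t|,m_b|X_b|)$, with $X_{t,b}$ the usual mixing parameters. In terms of $\tau=|\tL\rangle\langle\tL|-|\bL\rangle\langle\bL|$, the tree-level sum rule is $\Tr\tau\M=m_t^2+D$.

Beyond tree level the mixing angles need a definition. We use the standard on-shell one~\cite{Guasch,HR}, which amounts to diagonalizing
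\begin{equation}
\M^{\rm OS}=\M+\frac12\sum_i\left[P_i\Sigma(m_i^2)+\Sigma(m_i^2)P_i\right].
\end{equation}
Here $\Sigma$ is the dispersive part of the $\overline{\rm DR}$ self-energy at the scale $Q$, computed at the minimum of the corrected potential. The eigenvalues of $\M^{\rm OS}$ are the squared pole masses, so $v^2\Upsilon\equiv\Tr\tau\M^{\rm OS}$ extends Eq.~\eqref{eq:def} to general mixing. Writing the top pole mass as $M_t^2=m_t^2+\delta m_t^2$, we have
\begin{equation}
v^2\Upsilon=M_t^2+D+\re\sum_i\Tr\!\left[\tau P_i\Sigma(m_i^2)\right]-\delta m_t^2\,.
\label{eq:master}
\end{equation}
A momentum-independent term in $\Sigma$ contributes $\Tr\tau\Sigma$, which vanishes if the term is an $SU(2)_L$ singlet or is of left-right type. This disposes of the Higgs seagull diagrams and of the Yukawa four-squark vertices. The rest splits as
\begin{equation}
\Upsilon=\Upsilon_0+\Upsilon_{\tilde g}+\Upsilon_{\tilde H}+\Upsilon_\Phi\,,
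\end{equation}
where the last three terms contain the gluino, the higgsino and the heavy Higgs doublet $\Phi$.

The required self-energies are known~\cite{PBMZ,Martin}, and we only arrange them in a convenient form. (The resulting shift of the $SU(2)_L$ mass relation has been computed for light flavors in~\cite{Yamada}, and for the third generation in~\cite{Bartl,HR,FHRS}. To our knowledge it has not been bounded.) For a loop with internal squared masses $M^2$ and $x$ and external momentum squared $s$, define
\begin{gather}
\Delta=(1-w)M^2+wx-w(1-w)s\,,\qquad
B(x,s)=-\int_0^1\!dw\,\ln\Delta\,,\qquad
B_1(x,s)=-\int_0^1\!dw\,w\ln\Delta\,,\nonumber\\
G(x,s)=2\int_0^1\!dw\left[\Delta(1-2\ln\Delta)+w(1-w)s\ln\Delta\right].
\end{gather}
Dimensionful arguments of logarithms are in units of $Q^2$, and real parts are understood. The usual form of the fermion loop is $G=(x+M^2-s)B-A(x)-A(M^2)$, with $A(x)=x(\ln x-1)$. We also write
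\begin{equation}
a=\frac{2\alpha_s}{3\pi}\,,\quad \kappa=\frac{1}{16\pi^2}\,,\quad
b_\phi=\langle\phi|B_1(\M,m_t^2)|\phi\rangle\,,\quad
h_\pm(s)=B(m_t^2,s)\pm B(s,m_t^2)\,.
\end{equation}

For the gluino, $M=|M_3|$, the relevant entries are $\Sigma_{\tL\tL}=aG(m_t^2,s)$, $\Sigma_{\bL\bL}=aG(0,s)$ and $\Sigma_{\tR\tL}=-2am_tM_3B(m_t^2,s)$. For the higgsino, $M=|\mu|$, they are $\Sigma_{\tL\tL}=\Sigma_{\bL\bL}=\kappa[y_t^2G(m_t^2,s)+y_b^2G(0,s)]$ and $\Sigma_{\bR\bL}=2\kappa y_ty_bm_t\mu^*B(m_t^2,s)$. Equation~\eqref{eq:master} then gives
\begin{align}
\frac{v^2\Upsilon_{\tilde g}}{a}={}&\Tr\tau G(0,\M)+\langle\tL|G(m_t^2,\M)-G(0,\M)|\tL\rangle\nonumber\\
&+m_t^2(b_{\tL}+b_{\tR})-2m_t\,\re\!\left[M_3\langle\tL|h_+(\M)|\tR\rangle\right],\label{eq:gl}\\
\frac{v^2\Upsilon_{\tilde H}}{\kappa}={}&\Tr\tau\left[y_t^2G(m_t^2,\M)+y_b^2G(0,\M)\right]+m_t^2\left[y_t^2(b_{\tL}+b_{\tR}+b_{\bL})+y_b^2b_{\bR}\right]\nonumber\\
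&-2y_ty_bm_t\,\re\!\left[\mu^*\langle\bL|h_-(\M)|\bR\rangle\right].\label{eq:hi}
\end{align}
The $b_\phi$ and the second term of $h_\pm$ come from $-\delta m_t^2$.

The four real components $\phi_\alpha$ of $\Phi$ have the common mass $M=M_A$. The doublet couples to quarks with strengths $g_t=y_t\cos\beta$ and $g_b=y_b\sin\beta$, and to squarks through
\begin{align}
\sum_\alpha\phi_\alpha\,\tilde q^\dagger C_\alpha\tilde q={}&\left[\tilde u_R^\dagger\Y_u(\tilde u_L\Phi^0-\tilde d_L\Phi^+)+\tilde d_R^\dagger\Y_d(\tilde d_L\Phi^{0*}+\tilde u_L\Phi^-)+{\rm h.c.}\right]\nonumber\\
&+m_t\left[g_t\Phi^0(|\tL|^2+|\tR|^2)-\Phi^+(g_t\tL^*\bL+g_b\tR^*\bR)+{\rm h.c.}\right].
\label{eq:C}
\end{align}
Here $\Y_{u,d}$ are flavor matrices. For a single generation, $\Y_u=y_t(A_t\cos\beta+\mu^*\sin\beta)$ and $\Y_d=-y_b(A_b\sin\beta+\mu^*\cos\beta)$. With $\bar B_1=B-B_1$, the contribution is
\begin{equation}
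\frac{v^2\Upsilon_\Phi}{\kappa}=-\re\sum_{\alpha,i,j}\Tr\!\left[\tau P_iC_\alpha P_jC_\alpha\right]B(m_j^2,m_i^2)
+m_t^2\left[2g_t^2\bar B_1(m_t^2,m_t^2)+(g_t^2+g_b^2)\bar B_1(0,m_t^2)\right].
\label{eq:ph}
\end{equation}
The light doublet gives a term $\Upsilon_h$ of the same form, with $M=0$, $g_t=\sqrt2m_t/v$, $g_b=0$ and $\Y_{u,d}=\sqrt2\,\Xi_{u,d}/v$. Adding the gluon and the strong four-squark vertex,
\begin{equation}
v^2\Upsilon_0=M_t^2+D+a\left[\Tr\tau\M(3-\ln\M)-m_t^2(5-3\ln m_t^2)\right]+v^2\Upsilon_h\,.
\label{eq:U0}
\end{equation}
Inside loop terms $\M$ may be built from the measured masses and angles, since the difference is of two-loop order. Apart from the weak dependence of $D$ on $\tan\beta$, the term $\Upsilon_0$ is therefore {\it known} once the squarks have been measured.

These expressions pass two checks. First, the $Q$ dependence cancels in the sum, up to terms of the neglected order $\kappa y_{t,b}^2D$. Second, the corrections must vanish when SUSY is exact. Setting $\mu$, $D$ and all soft terms to zero, the gluino gives $2am_t^2(1-\ln m_t^2)$, which cancels the bracket in Eq.~\eqref{eq:U0}. The higgsino gives $\kappa(y_t^2-y_b^2)m_t^2(1-\frac12\ln m_t^2)$, which cancels the two Higgs doublets.

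{\em Bounds on Heavy Particle Loops ---} Let $m_{\min}$ and $m_{\max}$ be the smallest and largest squark masses in $\M$. Put $m_-^2=m_{\min}^2-m_t^2$ and $m_+^2=m_{\max}^2+m_t^2$, and assume $m_-\geq m_t$. We call a particle of mass $M$ {\it heavy} if $r\equiv m_+^2/M^2<1$. For such a particle, define
\begin{gather}
L=\ln\frac{M^2}{Q^2}\,,\qquad \ell(r)=\int_0^1\frac{w\,dw}{1-rw}=-\frac{r+\ln(1-r)}{r^2}\,,\qquad \ell_+=\ell(r)\,,\qquad \ell_-=\ell\!\left(1-\frac{m_-^2}{M^2}\right),\nonumber\\
q=\frac{2\ell(r)-1}{r}=\sum_{k\geq0}\frac{2r^k}{k+3}\,,\qquad
\omega=\omega(r)=\int_0^1\!dw\,\ln\frac{1-w+rw}{1-w}=\frac{r\ln(1/r)}{1-r}\,.
\end{gather}
Our main result consists of the following three statements. For a heavy gluino,
\begin{gather}
v^2\Upsilon_{\tilde g}=a\left[m_t^2(3-2L)+D(L-\tfrac12)+R_{\tilde g}\right],\nonumber\\
-m_t^2(4\omega+rq)-T\;\leq\;R_{\tilde g}\;\leq\;-2m_t^2\ln(1-r)+|D|\,rq+T\,,\qquad
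T=\frac{q\xi^2}{2M^2}+\frac{2m_t\xi}{M}\max(\ell_+,\ell_-)\,.
\label{eq:Bg}
\end{gather}
For a heavy higgsino,
\begin{gather}
v^2\Upsilon_{\tilde H}=\kappa\left[(y_t^2+y_b^2)(m_t^2+D)(L-\tfrac12)+(3y_t^2+y_b^2)m_t^2(\tfrac34-\tfrac12L)+R_{\tilde H}\right],\nonumber\\
|R_{\tilde H}|\leq(y_t^2+y_b^2)\left[(m_t^2+|D|)rq+\frac{q\xi^2}{2M^2}\right]+(3y_t^2+y_b^2)m_t^2\,\omega+\frac{2y_ty_bm_t\xi}{M}(\ell_++\ell_-)\,.
\label{eq:Bh}
\end{gather}
For a heavy Higgs doublet,
\begin{gather}
v^2\Upsilon_\Phi=\kappa\left[\tfrac12(g_t^2-g_b^2)m_t^2L+R_\Phi\right],\nonumber\\
|R_\Phi|\leq4\hat g^2m_t^2+\tfrac{13}{3}\,\hat g\,\eta\,m_tE+\eta^2\left(\tfrac32m_t^2+\tfrac{5}{12}E^2\right).
\label{eq:Bp}
\end{gather}
In the last line $\hat g^2=3g_t^2+g_b^2$, $E=(\xi+2m_t^2)/m_-$ and $\eta=\Y/\bar M$, where $\bar M^2=M^2-m_+^2$ and $\Y^2=\Tr(\Y_u^\dagger\Y_u+\Y_d^\dagger\Y_d)$.

The individual self-energies are of order $M^2$. The remainders are only of order $m_t^2$, at any overall mass scale, provided that $\xi\lesssim m_tm_-$, $\eta\lesssim1$ and $r$ is not close to 1. Moreover, $R_{\tilde g}$ and $R_{\tilde H}$ vanish as $M\to\infty$, and their bounds grow only logarithmically as $r\to1$. (The logarithms $L$ are the familiar hard SUSY breaking left behind by a heavy superpartner~\cite{CFP}. The coefficient $-2am_t^2$ in Eq.~\eqref{eq:Bg} agrees with the renormalization group equations of~\cite{Aebischer}.) We now derive the three bounds.

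{\em (I) Gluino and higgsino ---} The main step is to control $\Tr\tau f(\M)$ for $f(s)=G(x,s)$ without expanding in $v$. This function obeys the twice-subtracted dispersion relation
\begin{equation}
f(s)=f(0)+sf'(0)-\int d\rho(\sigma)\left[\frac{1}{\sigma-s}-\frac1\sigma-\frac{s}{\sigma^2}\right].
\label{eq:disp}
\end{equation}
The measure $d\rho=(\sigma-x-M^2)\lambda^{1/2}(\sigma,x,M^2)\,d\sigma/\sigma$, with $\lambda$ the K\"all\'en function, is positive and supported on $\sigma\geq(M+\sqrt x)^2>m_+^2$. In either the up or the down sector, block inversion gives
\begin{equation}
\left[(\sigma-\M)^{-1}\right]_{LL}-(\sigma-K)^{-1}=(\sigma-K)^{-1}\,\Xi^\dagger\left[(\sigma-\M)^{-1}\right]_{RR}\Xi\,(\sigma-K)^{-1}.
\end{equation}
The right-hand side is a positive matrix of norm at most $\xi^2/(\sigma-m_+^2)^3$. Integrating against $d\rho$, we find that left-right mixing {\it lowers} $\langle3|f(K)|3\rangle$ by an amount between $0$ and $\frac12\xi^2|f''(m_+^2)|$.

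Next we interpolate linearly between the two left-left blocks, $K_\theta=K_d+\theta(K_u-K_d)$. By convexity the spectrum of $K_\theta$ stays in $[0,m_+^2]$. With $\mathcal R=(\sigma-K_\theta)^{-1}$, Eq.~\eqref{eq:tree} gives
\begin{equation}
\frac{d}{d\theta}\langle3|\mathcal R|3\rangle=m_t^2\langle3|\mathcal R|3\rangle^2+D\,\langle3|\mathcal R^2|3\rangle\,.
\end{equation}
The coefficients of $m_t^2$ and $D$ both lie between $\sigma^{-2}$ and $(\sigma-m_+^2)^{-2}$. We compare this with the $s$ derivative of Eq.~\eqref{eq:disp} and integrate over $\theta$. The mixing corrections of the two sectors enter the trace with opposite signs, so
\begin{equation}
\Tr\tau f(\M)=m_t^2\,\alpha+D\,\alpha'+\epsilon\,,\qquad
f'(m_+^2)\leq\alpha,\alpha'\leq f'(0)\,,\qquad |\epsilon|\leq\tfrac12\xi^2|f''(m_+^2)|\,.
\label{eq:lemma}
\end{equation}
The flavor structure of the soft masses has dropped out.

It remains to bound functions of ordinary variables. Differentiating $G$,
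\begin{gather}
\partial_xG=2\int_0^1\!dw\,w\left[-1-2\ln\Delta+\frac{w(1-w)s}{\Delta}\right],\qquad
\partial_sG=2\int_0^1\!dw\,w(1-w)\left[1+3\ln\Delta-\frac{w(1-w)s}{\Delta}\right],\nonumber\\
\partial_s^2G=-2\int_0^1\!dw\,w^2(1-w)^2\left[\frac4\Delta+\frac{w(1-w)s}{\Delta^2}\right].
\end{gather}
For $x\geq0$ and $0\leq s\leq m_+^2$, the quantity $\Delta$ is positive, increasing in $x$ and decreasing in $s$. Hence $\partial_xG$ and $|\partial_s^2G|$ increase with $s$ and decrease with $x$, while $\partial_sG$ does the opposite. The boundary values are elementary:
\begin{align}
\partial_xG(0,s)&=2-2L-2\ln(1-s/M^2)\,,&
G(x,0)-G(0,0)&=x\left[2-2L-2\omega(x/M^2)\right],\nonumber\\
\partial_sG(0,0)&=L-\tfrac12\,,&
\partial_s^2G(0,m_+^2)&=-q/M^2\,.
\end{align}
Also, $\ln(1+y)\leq y$ gives $\partial_sG(x,0)\leq L-\frac12+2x/M^2$. Since $\omega$ is increasing and $m_t^2/M^2\leq r$, we obtain
\begin{gather}
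-2\omega\leq\frac{G(m_t^2,s)-G(0,s)}{m_t^2}-(2-2L)\leq-2\ln(1-r)\,,\label{eq:Gx}\\
-rq\leq\partial_sG(x,s)-(L-\tfrac12)\leq\frac{2x}{M^2}\,,\qquad |\partial_s^2G(x,s)|\leq\frac{q}{M^2}\,.\label{eq:Gs}
\end{gather}

In the top self-energy, $s=m_t^2$ and $x$ lies between $m_{\min}^2$ and $m_{\max}^2$. Then $\Delta$ lies between $(1-w)M^2+wm_-^2$ and $(1-w)M^2+wm_+^2$. Using $-\int_0^1dw\,w\ln(1-w)=\frac34$, it follows that
\begin{equation}
-\omega\leq b_\phi-(\tfrac34-\tfrac12L)\leq0\,.
\label{eq:b}
\end{equation}

Finally, consider the terms that flip chirality. Let $\gamma=-1$ on doublet squarks and $\gamma=+1$ on singlets. In an eigenbasis of $\M$, the $ij$ element of $[\gamma,h(\M)]$ equals that of $[\gamma,\M]$ times the divided difference of $h$ at $m_i^2$ and $m_j^2$ (a standard device, see e.g.~\cite{Bhatia}). The commutator with $\gamma$ selects the left-right blocks. Comparing Frobenius norms in each sector, we see that every left-right element of $h(\M)$ is at most $\xi\max|h'|$ in modulus, the maximum being taken over $[m_{\min}^2,m_{\max}^2]$. On this interval,
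\begin{equation}
0\leq\partial_sB(m_t^2,s)=\int_0^1\!dw\,\frac{w(1-w)}{\Delta}\leq\frac{\ell_+}{M^2}\,,\qquad
0\leq-\partial_xB(x,m_t^2)=\int_0^1\!dw\,\frac{w}{\Delta}\leq\frac{\ell_-}{M^2}\,.
\end{equation}
Therefore
\begin{equation}
M^2|h_+'|\leq\max(\ell_+,\ell_-)\,,\qquad M^2|h_-'|\leq\ell_++\ell_-\,.
\label{eq:h}
\end{equation}

We can now bound the four terms of Eq.~\eqref{eq:gl} in order. For the first we use Eqs.~\eqref{eq:lemma} and~\eqref{eq:Gs} at $x=0$, and for the other three Eqs.~\eqref{eq:Gx}, \eqref{eq:b} and~\eqref{eq:h}. Their leading parts are $(m_t^2+D)(L-\frac12)$, $m_t^2(2-2L)$, $m_t^2(\frac32-L)$ and zero. Adding the errors, with $D\leq0$, gives Eq.~\eqref{eq:Bg}. The same steps applied to Eq.~\eqref{eq:hi} give Eq.~\eqref{eq:Bh}. There we also use $2m_t^2/M^2\leq rq$, which follows from $m_+^2\geq3m_t^2$ and $q\geq\frac23$.

{\em (II) Heavy Higgs doublet ---} Here both the external and the internal line are squarks, so we treat their mass matrices separately. Rescaling the Higgs vacuum expectation values by $z\in[0,1]$ gives
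\begin{equation}
\M(z)=\M_0+z\M_1+z^2\M_2=\tfrac{1+z}{2}\M+\tfrac{1-z}{2}\gamma\M\gamma-(1-z^2)\M_2\,.
\end{equation}
The operator norms obey $\|\M_1\|\leq\xi$ and $\|\M_2\|\leq m_t^2$. Hence the spectrum of $\M(z)$ lies in $[m_-^2,m_+^2]$, and $\|\M'(z)\|\leq m_-E$.

On quadruples of matrices $Z=(Z_\alpha)$, introduce the inner product $(Z,Z')=\sum_\alpha\Tr Z_\alpha^\dagger Z'_\alpha$ and the self-adjoint operators
\begin{equation}
\hat\Delta Z=(1-w)M^2Z+wZ\M(z')-w(1-w)\M(z)Z\,,\qquad
\Lambda(z,z')=\int_0^1\!dw\,\ln\frac{\hat\Delta}{M^2}\,.
\end{equation}
Split $C=C^0+C^1$ according to the two lines of Eq.~\eqref{eq:C}. Then $C^0$ anticommutes with $\gamma$ and $C^1$ commutes with it. Counting matrix elements,
\begin{equation}
\|C^0\|=2\Y\,,\quad\|\tau C^0\|\leq\sqrt2\,\Y\,,\quad\|C^1\|=\sqrt2\,\hat gm_t\,,\quad\|\tau C^1\|=2g_tm_t\,,\quad(\tau C,C)=2g_t^2m_t^2\,.
\end{equation}
The first term of Eq.~\eqref{eq:ph} equals
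\begin{equation}
2g_t^2m_t^2L+\sum_{m,n=0}^1F^{mn}(1,1)\,,\qquad F^{mn}(z,z')=\re\left(\tau C^m,\Lambda(z,z')\,C^n\right).
\end{equation}

Since $(1-w)^2\leq\hat\Delta/M^2\leq1$, we have $\|\Lambda\|\leq2$. We also have $\hat\Delta\geq d\equiv(1-w)\bar M^2+wm_-^2$. The representation $\ln\hat\Delta=\int_0^\infty dy\,[(1+y)^{-1}-(\hat\Delta+y)^{-1}]$ then shows that
\begin{equation}
\|\partial\ln\hat\Delta\|\leq\frac{\|\partial\hat\Delta\|}{d}\,,\qquad
\|\partial_1\partial_2\ln\hat\Delta\|\leq\frac{\|\partial_1\partial_2\hat\Delta\|}{d}+\frac{\|\partial_1\hat\Delta\|\,\|\partial_2\hat\Delta\|}{d^2}\,.
\end{equation}
The derivatives $\partial_z\hat\Delta$, $\partial_{z'}\hat\Delta$ and $\partial_z^2\hat\Delta$ have norms at most $w(1-w)m_-E$, $wm_-E$ and $2w(1-w)m_t^2$, and $\partial_z\partial_{z'}\hat\Delta=0$. We use $d\geq(1-w)\bar M^2$ in the term containing $\partial_z^2\hat\Delta$, and $d\geq2\sqrt{w(1-w)}\,\bar Mm_-$ in all the others. Integrating over $w$,
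\begin{equation}
\|\partial_z\Lambda\|+\|\partial_{z'}\Lambda\|\leq\frac{5\pi}{16}\frac{E}{\bar M}<\frac{E}{\bar M}\,,\qquad
\|\partial_z^2\Lambda\|\leq\frac{m_t^2+E^2/24}{\bar M^2}\,,\qquad
\|\partial_z\partial_{z'}\Lambda\|\leq\frac{E^2}{8\bar M^2}\,.
\label{eq:Lam}
\end{equation}

The potentially large term is $F^{00}$, which is proportional to $\Y^2$. At $z=0$ the external projectors $P_i$ commute with $SU(2)_L$, so $\tau P_i$ is an isospin triplet acting on the doublets. The map $Z\mapsto\sum_\alpha C^0_\alpha ZC^0_\alpha$ is $SU(2)_L$ covariant and takes such matrices to matrices acting on the singlets, so it annihilates $\tau P_i$. Thus $F^{00}(0,z')=0$ for every $z'$. Conjugation by $\gamma$ shows in addition that $F^{00}(z,0)$ is even in $z$. Consequently,
\begin{equation}
F^{00}(1,1)=\int_0^1\!dz\,(1-z)\,\partial_z^2F^{00}(z,0)+\int_0^1\!dz\int_0^1\!dz'\,\partial_z\partial_{z'}F^{00}(z,z')\,.
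\end{equation}
The mixed terms $F^{01}$ and $F^{10}$ vanish at $z=z'=0$, again by conjugation with $\gamma$, and we integrate their derivatives along $z=z'$. With Eq.~\eqref{eq:Lam}, the values at $z=z'=1$ obey
\begin{equation}
|F^{00}|\leq\sqrt2\,\eta^2\left(m_t^2+\tfrac{7}{24}E^2\right),\qquad
|F^{01}+F^{10}|\leq(2\hat g+4g_t)\,\eta\,m_tE\,,\qquad
|F^{11}|\leq4\sqrt2\,g_t\hat g\,m_t^2\,.
\end{equation}
In the second term of Eq.~\eqref{eq:ph}, the inequalities $(1-w)^2\leq\Delta/M^2\leq1$ give $0\leq\bar B_1+\frac12L\leq\frac12$. That term is therefore $-\frac12\hat g^2m_t^2L$, plus a remainder of at most $\frac12\hat g^2m_t^2$. Adding all the pieces and using $g_t\leq\hat g/\sqrt3$ yields Eq.~\eqref{eq:Bp}.

{\em Prospects at a Lepton Collider: a Case Study ---} Suppose that the squarks have been measured, with $m_-\geq1$~TeV and $\xi\leq2m_tm_-$, and that no gluino, higgsino or extra Higgs boson has been found. We let each of the three unknown masses range independently over
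\begin{equation}
\sqrt2\,m_+\leq M\leq10\,m_+\,,
\end{equation}
with arbitrary phases. We further assume $\tan\beta\geq5$, $y_b\leq0.3$ and $\eta\leq1$. The last condition excludes trilinear couplings much larger than $M_A$. If one of the three states is lighter and has been measured, its contribution is instead computed from Eq.~\eqref{eq:gl}, \eqref{eq:hi} or~\eqref{eq:ph}.

We take $Q=m_+$, and use $\alpha_s=0.09$ and $m_t=150$~GeV in the loops. Then $am_t^2/v^2=0.00710$, $\kappa m_t^2/v^2=0.00235$, $y_t^2\leq0.78$, and $|D|/m_t^2$ lies between $0.265$ and $0.288$. All numbers below are direct evaluations of the bounds. The squark spectrum enters them through $(m_-/M)\,\ell_-$, which rises with $m_-/M$ to a maximum below $0.57$, near $m_-/M=0.46$. Table~\ref{tab:R} lists the result for the gluino.

\begin{table}[h]
\begin{tabular}{|l||c|c|c|c|}
\hline
$|M_3|/m_+$ & $\omega$ & $rq$ & $T/m_t^2$ & $R_{\tilde g}/m_t^2$\\
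\hline
$\geq\sqrt2$ & 0.694 & 0.546 & 3.38 & $[-6.7,\,5.0]$\\
$\geq4$ & 0.185 & 0.044 & 2.18 & $[-3.0,\,2.4]$\\
$\geq10$ & 0.047 & 0.007 & 1.49 & $[-1.7,\,1.6]$\\
\hline
\end{tabular}
\caption{Upper limits on the ingredients of Eq.~\eqref{eq:Bg}, and the resulting range of the remainder, for $\xi\leq2m_tm_-$.}
\label{tab:R}
\end{table}

The explicit terms in the bracket of Eq.~\eqref{eq:Bg} decrease with $|M_3|$. In units of $m_t^2$, they are at most $1.57$ at $|M_3|=\sqrt2m_+$, at least $-3.20$ at $4m_+$, and at least $-7.40$ at $10m_+$. Using the first row of the table below $4m_+$ and the second row above it, we find
\begin{equation}
-0.074\leq\Upsilon_{\tilde g}\leq0.047\,.
\end{equation}
For the higgsino, the explicit terms are smaller than $1.4\,m_t^2$ in modulus and $|R_{\tilde H}|\leq4.5\,m_t^2$, so $|\Upsilon_{\tilde H}|\leq0.014$. For the heavy doublet, $\hat g^2\leq0.18$ and $E\leq2.3\,m_t$. The logarithmic term is at most $0.21\,m_t^2$ in modulus and $|R_\Phi|\leq8.7\,m_t^2$, so $|\Upsilon_\Phi|\leq0.021$. Altogether,
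\begin{equation}
-0.11<\Upsilon-\Upsilon_0<0.09\,.
\label{eq:window}
\end{equation}
Ignorance of $\tan\beta$ in the tree-level part of $\Upsilon_0$ adds $\pm0.004$. Allowing $y_b$ to be as large as $y_t$ raises the two Yukawa bounds to $0.024$ and $0.044$, and the half-width of the window to $0.13$.

Equation~\eqref{eq:window} is a worst case over the stated region, so it involves no sampling of parameter space. It cannot be narrowed by a large factor, since the gluino logarithm alone spans $0.06$ over this mass range. Its half-width is about eight times smaller than the standard deviation $0.85$ of Ref.~\cite{PS}, and about half of the $0.19$ found there after measuring the other superpartners. The comparison is only indicative, because those scans covered different parameters and did not use the squark measurements. In terms of the coupling under test, a fractional change $\varepsilon$ in the stop-Higgs quartic coupling shifts $\Upsilon$ by $0.37\,\varepsilon$ at tree level. A window of $\pm0.1$ thus corresponds to a test at the level of $\pm27\%$.

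It is natural to ask why the scans found so large a spread. We have not repeated them, but can point to two effects of the right size. First, according to its manual~\cite{SuSpect}, {\tt SuSpect} includes the leading electroweak corrections for the stops but only QCD corrections for the sbottoms. The $SU(2)_L$-singlet Yukawa self-energy, which cancels in Eq.~\eqref{eq:master}, then survives in $\Upsilon$. Its scale is set by $\kappa y_t^2(M_{Q3L}^2+M_{tR}^2+m_{H_u}^2+|A_t|^2)/v^2$, in terms of the soft parameters, and this is already $0.3$ when the sum in parentheses is $(2~{\rm TeV})^2$. Second, the definition of the mixing angle matters. For real parameters, a very heavy gluino adds $2am_tM_3(L-1)$ to the off-diagonal stop mass. If pole masses are combined with a running angle in Eq.~\eqref{eq:def}, this shifts $\Upsilon$ by $am_tM_3(L-1)\sin4\theta_t/v^2$, which grows without limit. The on-shell angle absorbs this term. (A similar advantage of on-shell stop parameters is known from Higgs mass calculations~\cite{DSZ}.)

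{\em Discussion and Conclusions ---} In this paper we bounded the one-loop strong and Yukawa corrections to the SUSY-Yukawa sum rule from every particle that enters them and is heavier than the squarks. The bounds, Eqs.~\eqref{eq:Bg}--\eqref{eq:Bp}, hold for arbitrary squark flavor mixing and CP phases. They show that the heavy masses enter only through calculable logarithms and small remainders. A test of the sum rule therefore need not wait for the discovery of the heavy states. In the case study, squark data alone fix the prediction to $\pm0.1$, well below its tree-level value.

Three effects lie outside these bounds. Electroweak gauge loops were omitted. Those of the $W$ and $Z$ include a term linear in the squark mass~\cite{Yamada}. Like the effect of the finite light Higgs mass, this term depends only on measured quantities and belongs in $\Upsilon_0$. Wino loops carry a coupling factor about five times smaller than gluino loops, but this is an estimate and not a bound. Two-loop corrections were also omitted. Lastly, extracting the on-shell angles from cross sections requires process-dependent vertex corrections, which we have not bounded. It would be interesting to extend the dispersive argument to the electroweak gauginos and to these vertices, and to study the experimental precision that a multi-TeV lepton collider could reach on $\Upsilon-\Upsilon_0$.

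\end{document}
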